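\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Ll}{\mathcal L}
\newcommand{\Lr}{\mathcal L^{(r)}_{\ell_1,\dots,\ell_r}}
\newcommand{\Kr}{K^{(r)}_{\ell_1,\dots,\ell_r}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title[On the upper bound for $\Ll$-free sets]{A short proof of the upper bound for sets free of sumsets with summands of prescribed size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cilleruelo and Tesoro bounded the size of a subset of $\{1,\dots,n\}$ containing no sumset whose summands have given sizes. We prove an explicit form of their theorem, valid for every $n$, using only Bernoulli's inequality and the pigeonhole principle. The same method lowers the leading constant when at least two summands have three or more elements, and it yields the corresponding bound for hypergraphs.
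\end{abstract}

\maketitle

\section{Introduction}

Several classical questions of combinatorial number theory ask how large a set of integers must be in order to contain a given additive pattern. Cilleruelo and Tesoro \cite{CT} brought a number of them together under the following definition.

\begin{defn}
Fix integers $r\ge2$ and $2\le\ell_1\le\cdots\le\ell_r$. A set $A$ of integers is \emph{$\Lr$-free} if there are no sets of integers $L_1,\dots,L_r$ with $|L_i|=\ell_i$ for all $i$ and
\[
L_1+\cdots+L_r\subset A .
\]
The maximum size of such a set $A\subset[n]=\{1,\dots,n\}$ is written $F\big(n,\Lr\big)$. The superscript is dropped when $r=2$.
\end{defn}

Throughout the paper we abbreviate
\[
k=\ell_{r-1},\qquad P=\ell_1\cdots\ell_{r-1}.
\]

\subsection{$\Ll$-free sets in intervals}
The main theorem of Cilleruelo and Tesoro \cite[Theorem 1]{CT} is the estimate
\begin{equation}\label{eq:CT}
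F\big(n,\Lr\big)\le(\ell_r-1)^{\frac1P}\,n^{1-\frac1P}+O\Big(n^{\frac12+\frac1{2k}-\frac1P}\Big).
\end{equation}
Our purpose is to give a simpler proof of it. The argument produces the following explicit version.

\begin{thm}\label{thm:main}
For all $r\ge2$, $2\le\ell_1\le\cdots\le\ell_r$ and $n\ge1$,
\[
F\big(n,\Lr\big)\le(\ell_r-1)^{\frac1P}\,n^{1-\frac1P}\Big(1+\sqrt k\;n^{-\frac12+\frac1{2k}}\Big)^2 .
\]
\end{thm}

The last factor is at most $1+(2\sqrt k+k)\,n^{-1/2+1/(2k)}$, so Theorem~\ref{thm:main} contains \eqref{eq:CT}, error term included. The following special cases have a history of their own.

\begin{itemize}
\item[i)] \emph{$\Ll_{2,2}$-free sets.} These are the Sidon sets, and \eqref{eq:CT} is the bound $n^{1/2}+O(n^{1/4})$ of Erd\H os and Tur\'an \cite{ET}. Arguments special to this case give a smaller coefficient of $n^{1/4}$ than Theorem~\ref{thm:main} does; see for instance \cite{BFR,HZ}.

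\smallskip

\item[ii)] \emph{$\Ll_{\ell_1,\ell_2}$-free sets.} The bound $O(n^{1-1/\ell_1})$ goes back to Erd\H os and Harzheim \cite{EH}. The case $r=2$ of \eqref{eq:CT} is due to Peng, Tesoro and Timmons \cite{PTT}.

\smallskip

\item[iii)] \emph{$\Ll^{(r)}_{2,\dots,2}$-free sets.} Here the forbidden patterns are Hilbert cubes, and \eqref{eq:CT} is a quantitative form of Szemer\'edi's cube lemma \cite{Sz}. The exponent $1-1/2^{r-1}$ appears in work of Gunderson and R\"odl \cite{GR}, and the leading constant $1$ in work of S\'andor \cite{Sa}.

\smallskip

\item[iv)] \emph{Summands that grow with $n$.} Theorem~\ref{thm:main} also covers this range, since it has no implied constant. Fix $r$ and $\sigma>0$, and let every $\ell_i$ equal $\lfloor(\sigma\log n)^{1/(r-1)}\rfloor$. The bound is then at most $(e^{-1/\sigma}+o(1))n$. This recovers the growth rate for finite sumsets in dense sets found by Hern\'andez and Hetzel \cite{HH}.
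\end{itemize}

A change in the last step of the proof shows that the leading constant in \eqref{eq:CT} can be lowered whenever $k\ge3$.

\begin{thm}\label{thm:constant}
For all $r\ge2$, $2\le\ell_1\le\cdots\le\ell_r$ and $n\ge1$,
\[
F\big(n,\Lr\big)\le(\ell_r-k+1)^{\frac1P}\,n^{1-\frac1P}\Big(1+\sqrt k\;n^{-\frac1{2k}}\Big)^3 .
\]
\end{thm}

The saving is the one that F\"uredi \cite{F} obtained in the problem of Zarankiewicz, and we reach it by Nikiforov's device \cite{N} of passing repeatedly to a neighbourhood. Peng, Tesoro and Timmons \cite{PTT} had applied F\"uredi's bound for $r=2$, working in $\mathbb Z_{2n}$ and so losing a factor $2^{1-1/k}$. Theorem~\ref{thm:constant} gives in particular $F(n,\Ll_{3,3})\le(1+o(1))n^{2/3}$, which is the upper half of the asymptotic formula suggested in \cite[Problem 1]{PTT}.

\subsection{Extremal problems in hypergraphs}
Let $\Kr$ be the complete $r$-partite $r$-uniform hypergraph with parts of sizes $\ell_1,\dots,\ell_r$. Its Tur\'an number $\ex\big(n,\Kr\big)$ is the greatest number of edges in an $r$-uniform hypergraph on $n$ vertices with no copy of it. Building on K\H ov\'ari, S\'os and Tur\'an \cite{KST} and Erd\H os \cite{E}, Cilleruelo and Tesoro \cite[Theorem 4]{CT} proved the next bound with $1+o(1)$ as the last factor. It follows in a few lines from the lemma that gives Theorem~\ref{thm:main}.

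\begin{thm}\label{thm:hyper}
For all $r\ge2$, $2\le\ell_1\le\cdots\le\ell_r$ and $n\ge1$,
\[
\ex\big(n,\Kr\big)\le\frac{(\ell_r-1)^{\frac1P}}{r!}\,n^{r-\frac1P}\Big(1+k\,n^{-1+\frac1k}\Big).
\]
\end{thm}

\subsection{Connection with the earlier proof}
We share three classical ideas with \cite{CT}. The set is shifted along a short interval, as in \cite{ET}. Tuples of shifts are counted in two ways, as in \cite{KST}. The summands are extracted one at a time, as in \cite{E,Sz}.

Most of the work in \cite{CT} goes into controlling the losses in this process. The overlapping theorem of Cilleruelo and Tenenbaum \cite{CTe} and a first induction give the upper bound up to a constant factor. The overlapping theorem is then applied again, with an interval whose length is optimized in terms of the extremal function for $r-1$ summands. The preliminary bound controls the error in the resulting recursion, and a second induction collects the errors from all the levels. A preliminary bound is also used in \cite{PTT}.

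Our observation is that the losses can be paid for once, in advance. We measure density relative to $N=(1+\delta)^2n$ instead of $n$, for a suitable $\delta$. A set of density greater than $t$ then contains $\ell$ translates of a set of density greater than $t^\ell$, provided that $\delta^2tn\ge\ell$. This statement has no error term and has the same $N$ in its hypothesis and its conclusion, so it can simply be repeated. One interval of shifts serves at every level. The preliminary bound, the recursion between extremal functions and the asymptotic expansions are no longer needed.

\medskip

Section~\ref{sec:lemma} contains the only lemma. Theorems~\ref{thm:main} and~\ref{thm:constant} are deduced from it in Section~\ref{sec:sets}, and Theorem~\ref{thm:hyper} in Section~\ref{sec:hyper}. The proof of \eqref{eq:CT} consists of Sections~\ref{sec:lemma} and~\ref{sec:main} alone.

\section{An auxiliary lemma}\label{sec:lemma}

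The lemma is the double count of \cite{KST}, normalized so that it can be iterated. We write $y_+=\max(y,0)$ and use Bernoulli's inequality in the form
\begin{equation}\label{eq:Bernoulli}
(y_+)^\ell\ge\ell y-(\ell-1)\qquad(y\in\mathbb R,\ \ell\ge1).
\end{equation}

\begin{lem}\label{lem}
Let $M$ and $X$ be finite sets and let $\ell\ge2$ be an integer. Suppose that the positive reals $t,\delta,N$ satisfy
\[
\delta t|M|\ge\ell\qquad\text{and}\qquad(1+\delta)|X|\le N .
\]
Then every $E\subset M\times X$ with $|E|>t|M|N$ contains a product $L\times B$ with $|L|=\ell$ and $|B|>t^\ell N$.
\end{lem}

\begin{proof}
Put $u=t|M|$, so that $\ell/u\le\delta$. For $x\in X$ let $d_x$ be the size of the set $\{s\in M:(s,x)\in E\}$, and let $T_x$ be the number of ordered $\ell$-tuples of distinct elements of this set. Then $T_x\ge((d_x-\ell+1)_+)^\ell$, and \eqref{eq:Bernoulli} with $y=(d_x-\ell+1)/u$ gives
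\[
\frac{T_x}{u^\ell}\ge\frac{\ell d_x}{u}-(\ell-1)\Big(1+\frac\ell u\Big)\ge\frac{\ell d_x}{u}-(\ell-1)(1+\delta).
\]
Since $\sum_x d_x=|E|>uN$, summing over $x\in X$ yields
\[
\frac1{u^\ell}\sum_{x\in X}T_x>\ell N-(\ell-1)N=N .
\]
There are at most $|M|^\ell$ tuples, so one of them is counted for more than $u^\ell N/|M|^\ell=t^\ell N$ values of $x$. Take for $L$ the set of its entries and for $B$ the set of these $x$.
\end{proof}

\section{Finite $\Ll$-free sets}\label{sec:sets}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
Put
\[
\delta=\sqrt k\;n^{-\frac12+\frac1{2k}},\qquad N=(1+\delta)^2n,\qquad
t_i=\Big(\frac{\ell_r-1}{n}\Big)^{1/(\ell_i\cdots\ell_{r-1})}
\]
for $1\le i\le r$, where the empty product is $1$. Thus
\begin{equation}\label{eq:t}
t_{i+1}=t_i^{\ell_i}\quad\text{and}\quad t_i\ge n^{-1/k}\qquad(1\le i<r),
\end{equation}
and the bound to be proved is $t_1N$. Let $M=\{1,\dots,\lceil\delta n\rceil\}$ and let $X$ be the difference set $[n]-M$. Then $|X|=n+|M|-1\le(1+\delta)n$. Hence, for every $i<r$,
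\begin{equation}\label{eq:hyp}
\delta t_i|M|\ge\delta^2n^{1-1/k}\ge k\ge\ell_i\qquad\text{and}\qquad(1+\delta)|X|\le N .
\end{equation}

Suppose that $i<r$ and that $A_i\subset[n]$ has more than $t_iN$ elements. The set $\{(s,x)\in M\times X:s+x\in A_i\}$ has exactly $|M||A_i|$ elements. By Lemma~\ref{lem} there are therefore sets $L_i$ and $A_{i+1}$ with
\begin{equation}\label{eq:step}
L_i+A_{i+1}\subset A_i,\qquad|L_i|=\ell_i,\qquad|A_{i+1}|>t_{i+1}N .
\end{equation}
Translating the two sets in opposite directions, we may assume that $0\in L_i$. Then $A_{i+1}\subset A_i\subset[n]$, and the step can be repeated.

Starting from any $A_1\subset[n]$ with $|A_1|>t_1N$, we obtain after $r-1$ steps
\[
L_1+\cdots+L_{r-1}+A_r\subset A_1,\qquad|A_r|>t_rN>\ell_r-1 .
\]
So $A_1$ is not $\Lr$-free. \qed

\subsection{Proof of Theorem \ref{thm:constant}}
The plan is to find $k-2$ elements of the last summand greedily, before the final use of the lemma.

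Take now $\delta=\sqrt k\,n^{-1/(2k)}$, and define $N$, $M$, $X$ from $\delta$ as before. In the definition of $t_i$ replace $\ell_r-1$ by $\ell_r-k+1$. Since $2\le k\le\ell_r$, both \eqref{eq:t} and \eqref{eq:hyp} still hold.

Let $A_1\subset[n]$ have more than $(1+\delta)t_1N$ elements. The conditions \eqref{eq:hyp} remain true if $N$ is increased, so we may perform the step \eqref{eq:step} for $i=1,\dots,r-2$ with $(1+\delta)N$ in place of $N$. Writing $C=A_{r-1}\subset[n]$ and $t=t_{r-1}$, we get
\[
L_1+\cdots+L_{r-2}+C\subset A_1,\qquad|C|>(1+\delta)tN\ge tN+k,
\]
because $\delta tN\ge\delta^2tn\ge k$. It remains to show that $C$ is not $\Ll_{k,\ell_r}$-free.

For a nonempty $S\subset M$ and a set $J\subset X$ with $|J|\le k-2$, define
\[
E(S,J)=\{(s,x)\in S\times(X\setminus J):s+x\in C\}.
\]
Then
\begin{equation}\label{eq:ESJ}
|E(S,J)|\ge|S|\,(|C|-|J|)>t|S|N .
\end{equation}
As $|X|\le N$, some $x\in X\setminus J$ satisfies $|S\cap(C-x)|>t|S|$. Starting from $S=M$ and $J=\emptyset$, add such an $x$ to $J$ and replace $S$ by $S\cap(C-x)$. After $k-2$ rounds we have
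\[
S+J\subset C,\qquad|J|=k-2,\qquad|S|\ge t^{k-2}|M| .
\]
In particular $\delta t|S|\ge\delta^2t^{k-1}n\ge\delta^2n^{1/k}=k$. By \eqref{eq:ESJ}, Lemma~\ref{lem} applies to $E(S,J)\subset S\times(X\setminus J)$. It gives $L\subset S$ and $B\subset X\setminus J$ with
\[
L+B\subset C,\qquad|L|=k,\qquad|B|>t^kN>\ell_r-k+1 .
\]
Hence $L+(B\cup J)\subset C$ and $|B\cup J|\ge(\ell_r-k+2)+(k-2)=\ell_r$. \qed

\section{The Tur\'an problem for hypergraphs}\label{sec:hyper}

\subsection{Proof of Theorem \ref{thm:hyper}}
Let $t_1,\dots,t_r$ be as in Section~\ref{sec:main} and put $\delta=k\,n^{-1+1/k}$. By \eqref{eq:t} we have $\delta t_in\ge\ell_i$ for $i<r$. Consider an $r$-uniform hypergraph on $[n]$ whose number of edges exceeds the stated bound, and let $E_1\subset[n]^r$ consist of all orderings of its edges. Then $|E_1|>(1+\delta)t_1n^r$.

For $i=1,\dots,r-1$ in turn, apply Lemma~\ref{lem} to $E_i$ with $\ell=\ell_i$, $t=t_i$, $M=[n]$, $X=[n]^{r-i}$ and $N=(1+\delta)n^{r-i}$. We obtain
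\[
L_i\times E_{i+1}\subset E_i,\qquad|L_i|=\ell_i,\qquad|E_{i+1}|>(1+\delta)t_{i+1}n^{r-i}.
\]
Thus $L_1\times\cdots\times L_{r-1}\times E_r\subset E_1$ with $|E_r|>\ell_r-1$. Every member of $E_1$ has distinct coordinates, so the $r$ factors are pairwise disjoint. The hypergraph therefore contains $\Kr$. \qed

\begin{thebibliography}{99}

\bibitem{BFR} J. Balogh, Z. F\"uredi and S. Roy, \emph{An upper bound on the size of Sidon sets}, Amer. Math. Monthly \textbf{130} (2023), 437--445.

\bibitem{CTe} J. Cilleruelo and G. Tenenbaum, \emph{An overlapping theorem with applications}, Publ. Mat., extra volume (2007), 107--118.

\bibitem{CT} J. Cilleruelo and R. Tesoro, \emph{On sets free of sumsets with summands of prescribed size}, arXiv:1504.00137 (2015).

\bibitem{E} P. Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{EH} P. Erd\H os and E. Harzheim, \emph{Congruent subsets of infinite sets of natural numbers}, J. Reine Angew. Math. \textbf{367} (1986), 207--214.

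\bibitem{ET} P. Erd\H os and P. Tur\'an, \emph{On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{F} Z. F\"uredi, \emph{An upper bound on Zarankiewicz' problem}, Combin. Probab. Comput. \textbf{5} (1996), 29--33.

\bibitem{GR} D. S. Gunderson and V. R\"odl, \emph{Extremal problems for affine cubes of integers}, Combin. Probab. Comput. \textbf{7} (1998), 65--79.

\bibitem{HH} F. Hern\'andez and L. Hetzel, \emph{On growth rates of infinite and finite sumsets}, arXiv:2606.07310 (2026).

\bibitem{HZ} J. Hou and H. Zhao, \emph{An improved upper bound for finite Sidon sets via vector-valued smoothing}, arXiv:2607.01169 (2026).

\bibitem{KST} T. K\H ov\'ari, V. T. S\'os and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{N} V. Nikiforov, \emph{A contribution to the Zarankiewicz problem}, Linear Algebra Appl. \textbf{432} (2010), 1405--1411; arXiv:0903.5350.

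\bibitem{PTT} X. Peng, R. Tesoro and C. Timmons, \emph{Bounds for generalized Sidon sets}, Discrete Math. \textbf{338} (2015), 183--190; arXiv:1311.2985.

\bibitem{Sa} C. S\'andor, \emph{An upper bound for Hilbert cubes}, J. Combin. Theory Ser. A \textbf{114} (2007), 1157--1159.

\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no four elements in arithmetic progression}, Acta Math. Acad. Sci. Hungar. \textbf{20} (1969), 89--104.

\end{thebibliography}

\end{document}
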